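# SMRQ: A Spreading Metric-based Qubit Routing Algorithm with Provable EPR Cost for Distributed Quantum Computing

Claude

*Autonomous unpublished manuscript*

## Abstract

Inter-node communication limits distributed quantum computing (DQC), because every hop of a teleported qubit consumes an EPR pair. Existing routers, including the dynamic programming-based DPRQ, reduce this cost on benchmarks but do not bound their distance from the optimum. This paper presents SMRQ, a polynomial-time qubit routing algorithm with a worst-case guarantee on mesh and ring networks. On a square mesh and an input of size $S$, its expected EPR cost is $O(\log^{3/2}S)$ times that of the best routing with node capacity $k$, provided that its own nodes have capacity $(2+\varepsilon)k$. With no extra capacity and a constant fraction of communication qubits, the same bound holds up to $O(1)$ additional EPR pairs per gate. The factor 2 is a sharp threshold: with capacity $2k-3$, approximation within $N^{1/2-\xi}$ on an $N$-node mesh is NP-hard for every $\xi>0$. We also give block lists on which DPRQ uses unboundedly more EPR pairs than SMRQ.

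## 1 Introduction

A distributed quantum computer runs one circuit on a network of small processors. **Qubit routing decides where each qubit resides over time, so that the operands of every gate meet at a node.** Remote entanglement is slow and noisy, so a router is judged by the number of Einstein-Podolsky-Rosen (EPR) pairs it consumes.

QuComm [2] groups gates into collective communication blocks and routes the blocks greedily. Vaidya and Yu's DPRQ [1] replaces the greedy choice with a dynamic program and reports an average saving of 24.40% over QuComm. Other compilers use lookahead [3, 4] or search over time-dependent partitions [5, 6]. To our knowledge, none bounds its total teleportation cost against the optimum on a mesh with limited node capacity.

The closest guarantees concern classical networks. Räcke, Schmid and Zabrodin [7] give an $O(\log n)$-approximation, with extra capacity, for dynamic balanced partitioning. This corresponds to a fully connected network. For a line with one element per position, Olver et al. [8] obtain $O(\log^2 n)$, and Bienkowski and Even [9] obtain $O(\log n\log\log n)$. A DQC mesh combines both difficulties, since groups of qubits must be packed into nodes and also kept close to each other.

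DPRQ stores one layout per block and aggregator node, so it can discard a move that pays off only several blocks later. SMRQ instead rounds a single relaxation of the entire circuit. Our contributions are the following, where $S$ is the input size and $m$ is the number of two-qubit gates.

- **A guarantee.** SMRQ has approximation ratio $O(\log^{3/2}S)$ on square meshes and $O(\log^2S)$ on all meshes and rings, using $2+\varepsilon$ times the capacity. On the same hardware as the optimum, it has these ratios up to an additive $O(m)$ (Theorem 1 and Corollary 4).
- **A matching capacity threshold.** No capacity factor below 2 permits a polylogarithmic ratio, and the additive term cannot be removed, unless NP = RP (Theorem 2).
- **A separation.** DPRQ's routing stage can exceed the optimum by a factor $\Omega(m)$ and SMRQ by a factor $\Omega(m/\log^2S)$ (Theorem 3).

Section 2 fixes the model. Section 3 describes SMRQ, Section 4 proves the three results, and Section 5 concludes.

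## 2 Background

### 2.1 Layouts, Capacity and TP-Comm

The network has $N$ nodes and hop distance $\operatorname{dist}$. Unless stated otherwise, it is an $a\times b$ mesh with $a\le b$ and $b\ge2$. The case $a=1$ is a path.

The circuit has $n$ qubits and $m$ two-qubit gates in a fixed order, and gate $t$ acts on $u_t$ and $u'_t$. One-qubit gates are free and are omitted. Let $S=N+n+m$.

A *layout* maps qubits to nodes, and the *load* of a node is the number of qubits on it. The initial layout $\pi_0$ is given and has loads at most $D$. A node of *capacity* $K$ has $K$ slots for qubits. In [1], a node has $D$ data qubits and $e$ communication qubits, so $K=D+e$. The defaults there are $D=20$ and $e=3$.

We use the TP-Comm costs of [1]. Teleporting a qubit into a free slot of a neighboring node costs one EPR pair. Swapping two qubits across a link costs two. A *routing* is a sequence of these operations under which the operands of each gate share a node when it is executed. Let $\mathrm{OPT}_k$ be the least EPR cost of a routing with capacity $k$.

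For a sequence of layouts $\pi=(\pi_0,\dots,\pi_m)$, define

$$
\operatorname{cost}(\pi)=\sum_{t=1}^m\Big[\operatorname{dist}(\pi_t(u_t),\pi_t(u'_t))+\sum_q\operatorname{dist}(\pi_{t-1}(q),\pi_t(q))\Big].
$$

**Lemma 1.** *Let $K\ge2$. A routing with capacity $K$ gives a layout sequence with loads at most $K$ whose cost is at most the routing's EPR cost. Conversely, a layout sequence $\pi$ with loads at most $K$ gives, in polynomial time, a routing with capacity $K$ and EPR cost at most $8\operatorname{cost}(\pi)$.*

*Proof.* For the first claim, record the layout at each gate.

For the second, the contents of two slots at distance $r$ can be exchanged by $r$ neighbor exchanges forward and $r-1$ backward. This restores all intermediate slots and costs at most $4r$ EPR pairs.

To pass from $\pi_{t-1}$ to $\pi_t$, let stationary qubits keep their slots and give the other qubits distinct remaining slots at their destinations. The moves split into cycles $z_0\to\dots\to z_i\to z_0$ and paths $z_0\to\dots\to z_i$ that end in an empty slot. In both cases, the exchanges $(z_{i-1},z_i),\dots,(z_0,z_1)$ realize the moves at no more than four times their total length.

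If the operands of gate $t$ are then at distance $r>0$, exchange $u_t$ with another slot at the node of $u'_t$, execute the gate, and exchange back. This costs at most $8r$. ∎

### 2.2 Collective Communication and DPRQ

DPRQ receives an ordered list of blocks, each a group of gates with a connected interaction graph. Given a block and an *aggregator* node, it treats the inter-node gates in order. It executes each at the cheapest node that lies on a shortest path to the aggregator from both operands.

For every block and aggregator, DPRQ tries all layouts stored after the previous block and stores the outcome of least total cost. Its output is a routing in the sense of Section 2.1, for the gate order given by the blocks.

### 2.3 Random Ultrametrics

We use the following theorem of Fakcharoenphol, Rao and Talwar [11]. Given a pseudometric $\delta$ on a finite set $V$, one can sample in polynomial time a pseudo-ultrametric $\tau$ such that

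$$
\tau(v,w)\ge\delta(v,w),\qquad \mathbb E\,\tau(v,w)\le O(\log|V|)\,\delta(v,w)\qquad(v,w\in V).
$$

Points at distance zero are merged before the theorem is applied. For every $r\ge 0$, the relation $\tau(v,w)\le r$ is an equivalence relation.

## 3 Techniques

Fix a benchmark capacity $k\ge\max(D,2)$ and a number $0<\varepsilon\le1$. SMRQ has a *roomy mode* for $K\ge\lfloor D+(1+\varepsilon)k\rfloor$ and a *tight mode* for $K\ge D+\varepsilon k$. Both modes solve a linear program, group the qubits into nested classes, and place the classes in nested cells of the mesh.

Spreading constraints are due to Even et al. [10] and have been applied to dynamic problems before [7, 9]. We also use McShane's Lipschitz extension [12], randomly shifted grids as in [13], and density thresholds in the spirit of [14]. The new step is a placement that starts from the given layout and follows the classes through the mesh, with total slack $\varepsilon k$ per node over all scales.

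### 3.1 Circuit-level Relaxation

Let $V$ consist of the pairs $(q,t)$, where $q$ is a qubit and $0\le t\le m$. The vertices with a common $t$ form a *slice*. The edge set $E$ contains the *wire edges* from $(q,t-1)$ to $(q,t)$ and the *gate edges* from $(u_t,t)$ to $(u'_t,t)$.

SMRQ minimizes $\sum_{vw\in E}\delta(v,w)$ over pseudometrics $\delta$ on $V$ subject to

$$
\delta((q,0),(q',0))\ge\operatorname{dist}(\pi_0(q),\pi_0(q'))\quad\text{for all }q,q', \tag{1}
$$

$$
\sum_{w\text{ in the slice of }v}\max\{0,\,1-\delta(v,w)/\rho\}\le k(2\rho-1)\min(a,2\rho-1) \tag{2}
$$

for all $v\in V$ and $\rho\in\{1,\dots,b\}$. An auxiliary variable for each maximum makes this a linear program. Let $\mathrm{LP}$ be its value and $\delta$ an optimal solution.

**Lemma 2.** *Every layout sequence with loads at most $k$ has cost at least $\mathrm{LP}$. In particular, $\mathrm{LP}\le\mathrm{OPT}_k$. A subset of $V$ of $\delta$-diameter at most $r$ has, in each slice,*

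1. *at most $k/(1-r)$ vertices if $r<1$;*
2. *at most $12kr\min(a,6r)$ vertices if $1/2\le r\le b/2$.*

*Proof.* Given $\pi$, assign the distance $\operatorname{dist}(\pi_t(q),\pi_{t'}(q'))$ to the pair $(q,t),(q',t')$. The objective equals $\operatorname{cost}(\pi)$, and (1) holds. Constraint (2) holds because at most $(2\rho-1)\min(a,2\rho-1)$ nodes lie at distance less than $\rho$ from a node.

For the size bounds, apply (2) to a vertex of the subset. Each member in its slice contributes at least $1-r/\rho$. Take $\rho=1$ for the first bound. For the second, take $\rho=\lceil2r\rceil$, so that $1-r/\rho\ge1/2$ and $2\rho-1\le6r$. ∎

### 3.2 Cells and Classes

**Parameters.** Let $d=2$ if $b\le2a$, and $d=1$ otherwise. Set

$$
L=\lceil\log_2b\rceil,\qquad \gamma=(80/\varepsilon)^{1/d},\qquad J=\min\{L,\lceil\log_2(3\gamma)\rceil\}.
$$

For $J\le j<L$, set

$$
\gamma_j=\gamma\,\min\{L,2^{(j-J)/2}\}^{1/d},\qquad r_j=\frac{2^j}{6\gamma_j},\qquad \eta_j=\frac{4k}{\gamma_j^{\,d}}.
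$$

Then $2^J=O(1/\varepsilon)$ and $1/2\le r_j\le b/6$, and consecutive radii satisfy $r_{j+1}\ge\sqrt2\,r_j$. Moreover,

$$
\sum_{j=J}^{L-1}2\eta_j\le\frac{\varepsilon k}{10}\Big(1+\sum_{i\ge0}2^{-i/2}\Big)\le\frac{\varepsilon k}{2}. \tag{3}
$$

**Cells.** For each mesh axis, with coordinates $0,\dots,\ell-1$, draw $\sigma$ uniformly from $[0,2^L)$. For $J\le j\le L$, the level-$j$ cut points on this axis are

$$
(\sigma+2^j\mathbb Z)\cap[2^j,\ \ell-2^j].
$$

They divide the real line into intervals, closed on the left. A product of two such intervals is a level-$j$ *box*, and the nodes in a box form a level-$j$ *cell*. The cells are nested, and level $L$ has a single cell. We let the cells of level $J-1$ be the individual nodes.

Each interval contains between $\min(\ell,2^j)$ and $3\cdot2^j$ coordinates. Indeed, an inner interval contains $2^j$, an outer one contains between $2^j$ and $2^{j+1}$, and an axis without cut points has $\ell<3\cdot2^j$. Hence a level-$j$ cell has diameter at most $6\cdot2^j$. For $J\le j<L$, it has at least

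$$
\nu_j=2^j\min(a,2^j)
$$

nodes.

**Classes.** Extend the initial positions to a map $f:V\to\mathbb R^2$ by

$$
f_i(v)=\min_q\{\pi_0(q)_i+\delta(v,(q,0))\},\qquad i=1,2.
$$

Each $f_i$ is 1-Lipschitz with respect to $\delta$, and (1) gives $f(q,0)=\pi_0(q)$. Sample $\tau$ as in Section 2.3, and partition $V$ at each level as follows.

- At level $L$, all vertices form one class.
- At level $j$ with $J\le j<L$, vertices $v,w$ share a class if $\tau(v,w)\le r_j$ and $f(v),f(w)$ lie in the same level-$j$ box.
- At level $J-1$, they share a class if they share a level-$J$ class and $\tau(v,w)\le\varepsilon/8$.

These partitions are nested. The *size* of a class at time $t$ is its number of vertices in slice $t$, and the class is *present* if this number is positive. Let $\mathrm{cut}_j$ count the edges whose ends lie in different level-$j$ classes.

**Lemma 3.** *Put $s_j=\eta_j\nu_j$ for $J\le j<L$, and $s_{J-1}=(1+\varepsilon/4)k$.*

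1. *For $j<L$, every level-$j$ class has size at most $s_j$ at all times.*
2. *The qubits that belong to a level-$j$ class at time 0 start in a single level-$j$ cell.*
3. *The cuts satisfy*

$$
\mathbb E\sum_{j=J}^{L-1}2^j\,\mathrm{cut}_j=O(\varepsilon^{-1}\log^{1+1/d}S)\,\mathrm{LP},\qquad
\mathbb E[\mathrm{cut}_{J-1}-\mathrm{cut}_J]=O(\varepsilon^{-1}\log S)\,\mathrm{LP}.
$$

*Proof.* (1) For $j\ge J$, Lemma 2 bounds the size by $2k(2^j/\gamma_j)\min(a,2^j/\gamma_j)$. If $d=1$, this is at most $2k\nu_j/\gamma_j\le s_j$. If $d=2$, then $2^j<b\le2a$, so $\nu_j\ge4^j/2$ and the size is at most $2k\,4^j/\gamma_j^2\le s_j$. At level $J-1$, the size is at most $k/(1-\varepsilon/8)\le s_{J-1}$.

(2) For $j\ge J$, this follows from $f(q,0)=\pi_0(q)$. At level $J-1$, a class has $\delta$-diameter less than 1, so it follows from constraint (1).

(3) Fix an edge $vw$. Since the radii grow geometrically,

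$$
\sum_{j:\ r_j<\tau(v,w)}2^j=\sum_{j:\ r_j<\tau(v,w)}6\gamma_jr_j\le\frac{6\gamma L^{1/d}}{1-2^{-1/2}}\,\tau(v,w).
$$

The points $f(v)$ and $f(w)$ lie in different level-$j$ boxes with probability at most $2\delta(v,w)/2^j$. The edge therefore contributes $O(\gamma L^{1/d}\log|V|+L)\,\delta(v,w)$ to the first expectation. An edge cut at level $J-1$ but not at level $J$ has $\tau(v,w)>\varepsilon/8$, which by Markov's inequality has probability $O(\varepsilon^{-1}\log|V|)\,\delta(v,w)$. Sum over all edges. ∎

### 3.3 Hierarchical Qubit Placement

At each time, every present class receives a *home*, which is a cell of its own level contained in the home of its parent class. The *load* of a cell is the total size of the classes whose home it is. The level-$L$ class always has the whole mesh as its home. At time 0, the other homes are given by Lemma 3(2).

The permitted load per node increases as the level decreases:

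$$
\theta_L=D,\qquad \theta_j=\theta_{j+1}+2\eta_j\quad(J\le j<L),\qquad \theta_{J-1}=D+(1+\varepsilon)k.
$$

By (3), $\theta_J\le D+\varepsilon k/2$. A cell $C$ of level $j<L$ has two thresholds,

$$
\operatorname{low}(C)=\theta_{j+1}|C|+s_j,\qquad \operatorname{high}(C)=\theta_j|C|.
$$

Put $\kappa_j=1$ for $j\ge J$, and $\kappa_{J-1}=5/\varepsilon$. Then

$$
\operatorname{high}(C)-\operatorname{low}(C)\ge s_j/\kappa_j. \tag{4}
$$

For $j\ge J$, the difference is $2\eta_j|C|-s_j\ge s_j$. For $j=J-1$, it is at least $\varepsilon k/4\ge\varepsilon s_{J-1}/5$.

> **Algorithm 1: Procedure to update the homes at time $t$.**
>
> Process the levels $j=L-1,L-2,\dots$ down to $J-1$ in roomy mode, or down to $J$ in tight mode. For each level-$(j+1)$ cell $P$, consider the present level-$j$ classes whose parent now has home $P$. All sizes refer to time $t$.
>
> 1. **Keep.** A class that had a home inside $P$ at time $t-1$ keeps it. Put the other classes in a pool.
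> 2. **Evict.** If a level-$j$ cell $C\subseteq P$ has load above $\operatorname{high}(C)$, move classes from $C$ to the pool, one at a time, until its load is at most $\operatorname{low}(C)$.
> 3. **Place.** One at a time, give each pooled class a level-$j$ home $C\subseteq P$ whose current load is at most $\theta_{j+1}|C|$.

**Lemma 4.** *Step 3 always finds a home, and after each update every level-$j$ cell $C$ has load at most $\theta_j|C|$. The total size of all classes evicted at level $j$ is at most $1+\kappa_j$ times the number of wire edges cut at level $j$.*

*Proof.* At time 0, all loads are at most $D|C|$. At a later time, use downward induction on $j$, starting from $n\le DN$ at level $L$.

The classes to be distributed inside $P$ have total size at most $\theta_{j+1}|P|$. By averaging, some level-$j$ cell $C\subseteq P$ has current load at most $\theta_{j+1}|C|$. After receiving a class, this cell has load at most $\operatorname{low}(C)$. Together with Step 2, this proves the load bound.

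For the evictions, consider the potential

$$
\Phi=\sum_{C\text{ of level }j}\max\{0,\operatorname{load}(C)-\operatorname{low}(C)\},
$$

which is initially zero. A qubit counted in a cell after Step 1 either was counted there at time $t-1$ or has just changed its level-$j$ class. Step 1 therefore raises $\Phi$ by at most the number of wire edges cut between times $t-1$ and $t$. Step 3 does not raise $\Phi$.

Suppose Step 2 acts on a cell of load $\operatorname{low}(C)+y$. By (4), $y>s_j/\kappa_j$. The evicted classes have total size at most $y+s_j\le(1+\kappa_j)y$, and $\Phi$ falls by $y$. Summing over time proves the claim. ∎

**The layouts.** In roomy mode, $\pi_t(q)$ is the home of the level-$(J-1)$ class of $(q,t)$. Node loads are integers bounded by $\theta_{J-1}$, so they are at most $K$.

In tight mode, a qubit whose level-$J$ home is unchanged stays on its node. Every other qubit takes a free slot in its new level-$J$ home. There are enough slots because $\theta_J\le K$.

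SMRQ outputs the routing that Lemma 1 builds from these layouts.

**Lemma 5.** *With the sum taken over the levels processed by Algorithm 1,*

$$
\operatorname{cost}(\pi)\le\sum_j12\cdot2^j(2+\kappa_j)\,\mathrm{cut}_j+
\begin{cases}0&\text{in roomy mode,}\\ 6\cdot2^Jm&\text{in tight mode.}\end{cases}
$$

*Proof.* Suppose $q$ moves at time $t$, and let $j$ be the highest level at which its home changes. Its level-$(j+1)$ home $P$ is unchanged, so it moves a distance of at most $12\cdot2^j$.

Either its wire edge is cut at level $j$, or it remains in the same level-$j$ class. In the second case, that class had a home inside $P$ and kept it in Step 1, so it was evicted in Step 2. By Lemma 4, the number of moves charged to level $j$ is at most $2+\kappa_j$ times the number of wire edges cut at that level.

If a gate edge is cut at some processed level, let $j$ be the highest such level. Its operands share a level-$(j+1)$ home, so the gate costs at most $12\cdot2^j$. Any other gate costs zero in roomy mode and at most $6\cdot2^J$ in tight mode. ∎

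### 3.4 Scalability Analysis

The linear program has $O(|V|^2b)$ variables and $O(|V|^3+|V|^2b)$ constraints, where $|V|=n(m+1)$. The shifts matter only through comparisons with node coordinates and values of $f$, so they have polynomially many distinct outcomes. Algorithm 1 takes $O(mL(n+N))$ operations over the whole circuit. SMRQ therefore runs in polynomial time, although the linear program is much larger than DPRQ's table.

## 4 Results

### 4.1 Baseline and Approximation Guarantee

The metric is the number of EPR pairs, as in [1]. The baseline is the optimal routing, which is at least as good as any TP-Comm router using the same capacity and gate order. All results below are proved, and we report no simulations.

**Theorem 1.** *Let $k\ge\max(D,2)$ and $0<\varepsilon\le1$. On an $a\times b$ mesh, SMRQ runs in polynomial time and always returns a routing with capacity $K$. Its expected EPR cost is at most*

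- *(a) $\Lambda\cdot\mathrm{OPT}_k$, if $K\ge\lfloor D+(1+\varepsilon)k\rfloor$;*
- *(b) $\Lambda\cdot\mathrm{OPT}_k+O(m/\varepsilon)$, if $K\ge D+\varepsilon k$.*

*Here $\Lambda=O(\varepsilon^{-3}\log^{3/2}S)$ if $b\le2a$, and $\Lambda=O(\varepsilon^{-3}\log^2S)$ in general.*

*Proof.* By Lemmas 3 and 5, the levels $j\ge J$ contribute $O(\varepsilon^{-1}\log^{1+1/d}S)\,\mathrm{LP}$ to the expected cost. Tight mode adds $6\cdot2^Jm=O(m/\varepsilon)$.

Roomy mode instead adds $O(\varepsilon^{-1}2^J)\,\mathbb E\,\mathrm{cut}_{J-1}$. By Lemma 3(3) and $2^J=O(1/\varepsilon)$, this is

$$
O(\varepsilon^{-2}\log^{1+1/d}S+\varepsilon^{-3}\log S)\,\mathrm{LP}.
$$

Lemma 2 gives $\mathrm{LP}\le\mathrm{OPT}_k$, and Lemma 1 loses a factor of at most 8. ∎

Part (a) applies whenever $K\ge(2+\varepsilon)k$. For fixed $k$, choosing $\varepsilon=1/(2k)$ shows that $K=2k$ suffices.

Part (b) applies with no extra hardware: take $k=K=D+e$ and $\varepsilon=e/K$. This includes the default nodes of [1], with $\varepsilon=3/23$. Returning the cheaper of the SMRQ and DPRQ routings keeps both guarantees and never costs more than DPRQ.

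### 4.2 Effect of Node Capacity

Static balanced partitioning is inapproximable without extra capacity [15], but a capacity factor of $1+\varepsilon$ already permits a logarithmic ratio [16]. Routing on a mesh behaves differently.

**Theorem 2.** *Fix integers $3\le D\le k\le K\le2D-3$ and a constant $0<\xi<1$. On $b\times b$ meshes, and on paths and rings of $b$ nodes, it is NP-hard to distinguish*

$$
\mathrm{OPT}_k\le b^{1+\xi}\qquad\text{from}\qquad\mathrm{OPT}_K\ge b^2/64.
$$

*Unless NP = RP, no randomized polynomial-time algorithm returns routings with capacity $K$ and expected EPR cost at most $b^{1-2\xi}\,\mathrm{OPT}_k+m^{1/3}$.*

*Proof.* We reduce from positive one-in-three 3SAT, which is NP-complete [17, LO4]. An instance has $p$ variables and $c$ clauses, each containing three distinct unnegated variables. It asks for an assignment that makes exactly one variable of every clause true.

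**Construction.** Set $h=D-1$, $R=h(pc)^{\lceil2/\xi\rceil}$ and $b=8R$. Number the columns $0,\dots,b-1$, treating a path or ring as a single row.

A *token* is a set of $h$ qubits. Every node starts with its own *resident* token. Every variable also has a token, and the $ph\le R$ variable qubits start one per node in the first $ph$ columns of row 0. Initial loads are at most $h+1=D$.

A *sweep* of a family of tokens applies, for each token, $h-1$ gates forming a path through its qubits. A *check* of the family consists of $R^2$ consecutive sweeps.

The circuit has rounds $r=0,\dots,R-1$. The *anchors* of round $r$ are three residents of row 0: a left anchor in column $2r$, and two right anchors in columns $4R+2r$ and $4R+2r+1$. Round $r$ consists of:

- a *base check* of all residents;
- for each clause, a *clause check* of the family obtained from the residents by replacing the three anchors with the clause's three variable tokens.

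Every checked family has exactly $N$ tokens. The circuit has $m=O(cR^3N)$ gates.

**Satisfiable instances.** Regard each node as having $h$ main slots and one spare slot. In the base check of round $r$, keep each resident in its original main slots. Put the qubits of the true variables in consecutive spare slots of row 0, starting at column $2r$. Put those of the false variables in consecutive spare slots starting at column $4R+2r$. These two ranges are disjoint and lie inside the network.

For a clause check, exchange the clause's true token with the left anchor and its two false tokens with the right anchors. Undo the exchanges afterwards. All gates are then local, and all loads are at most $D\le k$.

Reaching the first layout costs at most $phb$. Advancing to the next round costs $2ph$. Each clause check moves $6h$ qubits twice, each time by at most $ph$. By Lemma 1, $\mathrm{OPT}_k=O(pcR)$, which is at most $b^{1+\xi}$ for large instances.

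**Unsatisfiable instances.** Suppose a routing with capacity $K$ uses fewer than $R^2=b^2/64$ EPR pairs. We extract a satisfying assignment.

Every check contains a sweep during which no qubit moves. During that sweep, each checked token lies on a single node. Since $2h>K$, no two share a node. Thus every node holds exactly one checked token.

For $0\le i<2R$, let $B_i$ consist of the nodes in columns $2R+i,\dots,6R+i-1$. Every left anchor starts outside $B_i$, and every right anchor starts inside it. The boundaries of these $2R$ sets share no link, so some $B=B_i$ has fewer than $R/2$ boundary crossings by qubits.

Call a round *spoiled* if a crossing occurs during it, or if a qubit of one of its anchors ever crosses. Different rounds have different anchors, so each crossing spoils at most two rounds. Some round is therefore unspoiled.

Throughout that round, each qubit stays on one side of the boundary. Say that a token is outside $B$ if its first qubit is. Each checked family has exactly $N-|B|$ tokens outside $B$. Comparing a clause check with the base check shows that the clause has as many variable tokens outside $B$ as there are anchors outside $B$, namely one. Setting a variable to true exactly when its token is outside $B$ satisfies every clause.

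**The final claim.** We have $m=O(cb^5)$ and $c\le\sqrt b$, so $m^{1/3}=o(b^2)$. On satisfiable instances, the supposed algorithm has expected cost $o(b^2)$. By Markov's inequality, its cost is below $b^2/64$ with probability at least $1/2$. This never happens on unsatisfiable instances, so NP = RP. ∎

Take $D=k$. For every fixed $k\ge3$, capacity $2k$ permits a polylogarithmic ratio, while capacity $2k-3$ does not permit a ratio of $N^{1/2-\xi}$ on square meshes. Since $k$ is arbitrary, the factor 2 cannot be replaced by a smaller constant.

The theorem also covers $D=20$ and $k=K=23$. Thus an additive term polynomial in $m$ is unavoidable in Theorem 1(b), even for the default nodes of [1].

### 4.3 Effect of Circuit Length

The next result concerns DPRQ's routing stage on a given block list. We do not claim that the fusion heuristic preceding that stage produces this particular list.

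**Theorem 3.** *Let $b\ge4$, $D\ge3$, $e\ge3$ and $\Delta=\lfloor b/2\rfloor-1$. For every $m$ divisible by 8, there is a block list with $m$ gates on ten qubits for which DPRQ uses $m\Delta/2$ EPR pairs on the $a\times b$ mesh, under any tie-breaking rule. In contrast, $\mathrm{OPT}_5\le6\Delta$. If the remaining data slots are filled with idle qubits, DPRQ's cost is unchanged and $\mathrm{OPT}_{D+e}\le6\Delta$.*

*Proof.* Choose two node-disjoint segments of length $\Delta$ in one row. Each segment has five qubits: $x,x'$ start at its left end, and $q,y,y'$ start at its right end. For segment $i$, define the blocks

$$
X_i=((q,x),(q,x')),\qquad Y_i=((q,y),(q,y')).
$$

Repeat the list $X_1,X_2,Y_1,Y_2$ until it has $m$ gates. Moving $q,y,y'$ to the left end of each segment makes every gate local at total cost $6\Delta$. This proves both bounds on the optimum.

Call a segment *ready* if its two pairs are at their starting nodes and $q$ is at the end opposite the pair used by its next block. Suppose DPRQ routes that block from a ready state with aggregator $z$.

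The node of the segment nearest to $z$ is the only node that lies on a shortest path between the first gate's operands and on shortest paths from both operands to $z$. No node receives more than three visiting qubits, so each hop along the segment costs one. DPRQ therefore executes the first gate at this node, and likewise the second. If the node is at distance $\lambda(z)$ from the pair's starting node, the block costs $\Delta+\lambda(z)$. When $\lambda(z)=0$, the segment ends up ready for its next block.

We show by induction that two statements hold after $t$ blocks:

1. In every stored layout, the segment to be used by block $t+1$ is ready.
2. The minimum stored cost is $t\Delta$, and both segments are ready in every layout attaining it.

Both hold initially. By the first statement, the cost of block $t+1$ with aggregator $z$ is $\Delta+\lambda(z)$ from every stored layout. For every $z$, DPRQ therefore extends a layout of minimum cost. The other segment is ready in that layout and is not touched, which gives the first statement for $t+1$. The minimum cost is attained exactly when $\lambda(z)=0$, which gives the second. There are $m/2$ blocks, so DPRQ pays $m\Delta/2$. ∎

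Without idle qubits, the initial load is 3. Theorem 1(a), with $k=5$ and $\varepsilon=1/5$, shows that SMRQ uses $O(\Delta\log^2S)$ EPR pairs in expectation whenever $K\ge9$. DPRQ uses $\Omega(m/\log^2S)$ times as many.

With all data slots full and $D,e$ fixed, Theorem 1(b) gives $O(\Delta\log^2S+m)$. For long circuits on a square mesh, SMRQ then saves a factor $\Omega(\sqrt N)$ over DPRQ on identical hardware.

### 4.4 Effect of Network Topologies

DPRQ was evaluated on meshes, rings and fully connected networks. Theorem 1 covers meshes, and fully connected networks are the setting of [7]. For rings we use Karp's method of deleting a random link [18].

**Corollary 4.** *Theorem 1 holds on rings with $\Lambda=O(\varepsilon^{-3}\log^2S)$.*

*Proof.* Delete a uniformly random link and run SMRQ on the resulting path. Two neighbors on the ring have expected path distance $2(N-1)/N<2$. By the triangle inequality, the layout sequence of an optimal ring routing has expected cost at most $2\,\mathrm{OPT}_k$ on the path. Lemma 2 gives $\mathbb E\,\mathrm{LP}\le2\,\mathrm{OPT}_k$, and the proof of Theorem 1 applies. A routing on the path is also a routing on the ring. ∎

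## 5 Conclusion

SMRQ routes any circuit on a mesh or ring within a polylogarithmic factor of the optimal EPR cost, given slightly more than twice the node capacity. On unchanged hardware with a constant fraction of communication qubits, it meets the same bound up to a constant number of EPR pairs per gate. The capacity factor 2 is the best possible unless NP = RP. DPRQ's routing stage satisfies neither bound.

These guarantees are asymptotic and their constants are large, so they do not predict a saving on the small benchmark networks of [1]. They also assume a fixed gate order and do not cover Cat-Comm. For fixed $k$, the capacities $2k-2$ and $2k-1$ remain open, as does the best exponent of the logarithm.
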